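\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
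\numberwithin{equation}{section}

\title{Forced Brownian coagulation with sedimentation:\\ global stability and the critical fractal dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Smoluchowski's discrete coagulation equation with injection, for clusters of fractal dimension $D\in(1,3]$ which merge by Brownian motion and settle according to Stokes' law. For $2\le D\le 3$, and in particular for spheres, we prove that there is exactly one equilibrium and that it attracts all solutions exponentially fast. The source, the settling constant and the initial data may be of any size. The proof rests on an explicit Hilbert norm in which the nonlinear flow is contractive. The restriction on the dimension is sharp: for every $D\in(1,2)$ we construct a source for which an equilibrium is unstable with respect to growing oscillations.
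\end{abstract}

\section{Introduction}

\subsection{Brownian coagulation with injection and sedimentation}

This article concerns the long-time behaviour of the system
\begin{equation}\label{eq:smol}
 \ddt c_k=\frac12\sum_{\ell=1}^{k-1}a_{k-\ell,\ell}c_{k-\ell}c_\ell-c_k\sum_{\ell=1}^\infty a_{k,\ell}c_\ell+s_k-r_kc_k,\qquad k\in\N.
\end{equation}
Here $c_k$ is the density of clusters made of $k$ monomers. Clusters merge at the rates $a_{k,\ell}$, are injected at the rates $s_k$ and leave the system at the rates $r_k$.

In the standard model of an aerosol or a colloid, the coefficients are fixed by the geometry of the clusters. If their fractal dimension is $D$, a cluster of mass $k$ has radius $k^{1/D}$. Stokes' drag law then gives the diffusivity $k^{-1/D}$ and the settling velocity $k^{1-1/D}$. In suitable units this leads to
\begin{equation}\label{eq:physical}
 a_{k,\ell}=(k^{1/D}+\ell^{1/D})(k^{-1/D}+\ell^{-1/D}),\qquad r_k=Rk^{1-1/D}.
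\end{equation}
For spheres, $D=3$, these are Smoluchowski's Brownian kernel and the law $r_k=Rk^{2/3}$. The basic question is whether injection and sedimentation always drive the system to one and the same steady state.

Steady states of \eqref{eq:smol} were studied by Crump and Seinfeld \cite{CS} and by White \cite{Wh}. Kuehn and Throm \cite{KT} constructed global solutions for a large class of coefficients, and they singled out \eqref{eq:physical} with $D=3$ as an important example. Adapting a method of Fournier and Mischler \cite{FM}, they proved uniqueness of the equilibrium and exponential convergence under a smallness condition, which makes coagulation a perturbation of removal. In \cite[Section~6]{KT} they give evidence that convergence holds more widely and explain why their method cannot show this. The difficulty is that \eqref{eq:smol} has no detailed balance, and hence no obvious entropy. A recent convergence result for coagulation-fragmentation without detailed balance \cite{BT} is also perturbative, since it treats kernels close to a constant.

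There are also reasons to doubt convergence. For the kernels $k^\alpha\ell^\beta+k^\beta\ell^\alpha$ with $|\alpha-\beta|>1$ and removal above a cut-off size, Ball, Connaughton, Jones, Rajesh and Zaboronski \cite{BC} found numerically that the steady state can give way to persistent oscillations. For \eqref{eq:physical} their condition corresponds to $D<2$. Without removal, the value $D=2$ decides whether steady states exist at all; see \cite{KC} for a formal and \cite{FLNV} for a rigorous treatment. Oscillations in models where clusters grow only by monomer addition are studied in \cite{MS,NPSV,PV}.

We show that, for the coefficients \eqref{eq:physical}, the equilibrium is unique and globally stable for all sources if and only if $D\ge2$.

\subsection{Assumptions on the coefficients and main results}

Let $D\in(1,3]$ and put $b=1/D$ and $\nu=1-b$. We assume that
\begin{equation}\label{eq:ass}
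 a_{k,\ell}=2+(k/\ell)^b+(\ell/k)^b,\qquad r_k=Rk^\nu+\chi(k^\nu),\qquad R>0.
\end{equation}
Here $\chi$ is holomorphic in $\{\re z>0\}$, real on $(0,\infty)$, and satisfies $\re\chi\ge0$. Harnack's inequality gives $Rk^\nu\le r_k\le Ck^\nu$.

The choice $\chi=0$ is \eqref{eq:physical}. The function $\chi$ allows us to add positive multiples of $k^\gamma$ with $|\gamma|\le\nu$, for instance a constant outflow. It also covers the refined settling law quoted in \cite[Section~1.1]{KT}, for which $D=3$ and $\chi(z)=R\sqrt z\,(0.084+0.0264\,\ee^{-16.7\sqrt z})$.

We write $\ell^1_\mu$ for the space of sequences with $\|u\|_\mu=\sum_kk^\mu|u_k|<\infty$. The source is assumed to satisfy
\begin{equation}\label{eq:source}
 s_k\ge0,\qquad s\not\equiv0,\qquad \|s\|_\mu<\infty\quad\text{for all }\mu\ge0.
\end{equation}

\begin{definition}
A solution with initial condition $0\le c^{\rm in}\in\ell^1_1$ is a sequence of continuous functions $c_k\colon[0,\infty)\to[0,\infty)$ with $c_k(0)=c_k^{\rm in}$, which belongs to $L^\infty([0,\infty),\ell^1_1)\cap C^1((0,\infty),\ell^1_\mu)$ for all $\mu\ge1$ and satisfies \eqref{eq:smol} for $t>0$. An equilibrium is a solution which is constant in time.
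\end{definition}

This is the notion of global solution in \cite{KT}. By \cite[Theorem~1.3]{KT}, applied with $(\alpha,\beta,\gamma)=(0,b,\nu)$, a solution exists for every non-negative $c^{\rm in}\in\ell^1_1$. Our first main result contains no smallness condition.

\begin{theorem}\label{thm:stable}
Let $2\le D\le3$ and assume \eqref{eq:ass} and \eqref{eq:source}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:smol} has exactly one equilibrium $Q$.
\item[(ii)] For each $\mu\ge1$ there are $K,\kappa>0$ such that every solution satisfies
\[
 \|c(t)-Q\|_\mu\le K\ee^{-\kappa(t-T_c)}\qquad\text{for }t\ge T_c .
\]
The time $T_c$ depends on $c$ only through $\|c^{\rm in}\|_1$.
\item[(iii)] For each $M>0$ there are $K_M,\kappa_M>0$ such that $\|c^{\rm in}\|_2\le M$ implies
\[
 \|c(t)-Q\|_1\le K_M\ee^{-\kappa_Mt}\|c^{\rm in}-Q\|_1\qquad\text{for }t\ge0.
\]
\end{enumerate}
\end{theorem}

Our second main result shows that the bound $D\ge2$ cannot be lowered.

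\begin{theorem}\label{thm:unstable}
Let $1<D<2$ and $R>0$, and let the coefficients be given by \eqref{eq:physical}. There are a non-negative source supported on two sizes and an equilibrium $Q$ with the following properties.
\begin{enumerate}
\item[(i)] The linearisation of \eqref{eq:smol} at $Q$ has a non-real eigenvalue with positive real part and with an eigenvector in $\ell^1_3$.
\item[(ii)] There are $\eps_0>0$ and a finitely supported sequence $w$ such that, for all small $\eps>0$, the sequence $c^{\rm in}=Q+\eps w$ is positive and every solution starting from it satisfies $\sup_{t\ge0}\|c(t)-Q\|_1\ge\eps_0$.
\end{enumerate}
\end{theorem}

The key to Theorem~\ref{thm:stable} is that the quadratic form
\begin{equation}\label{eq:E}
 E(u)=\int_0^\infty\Bigl(B'(p)^2+\frac{b^2}{\nu}\,\frac{B(p)^2}{p^2}\Bigr)\frac{\mathrm{d}p}{p^{b}},\qquad B(p)=\sum_{k=1}^\infty(1-\ee^{-pk})u_k,
\end{equation}
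decreases along the difference $u$ of any two solutions. The transform $B$ is a standard tool for the solvable kernels $2$, $k+\ell$ and $k\ell$ \cite{MP}. For these kernels Ca\~nizo, Lods and Throm \cite{CLT} proved contractivity in weighted supremum norms of Laplace transforms. For the Brownian kernel the transform does not solve a local equation. We show instead that sedimentation, and collisions with clusters of each fixed size, dissipate $E$ separately.

\begin{remark}
The rate $\kappa$ comes from a compactness argument and is not explicit. For $D<2$ we do not construct periodic solutions, and we do not decide whether a pure monomer source can produce the instability.
\end{remark}

\subsection{Outline of the article}

Section~\ref{sec:moments} collects a priori bounds. Section~\ref{sec:ineq} contains the functional inequality behind the monotonicity of $E$, from which Theorem~\ref{thm:stable} is deduced in Section~\ref{sec:conv}. Section~\ref{sec:unstable} relies only on Section~\ref{sec:moments} and gives the proof of Theorem~\ref{thm:unstable}.

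\section{Moment estimates}\label{sec:moments}

The estimates of this section hold for all $D\in(1,3]$. They are versions of those in \cite{FM,KT}, and we include the short proofs. Define the symmetric bilinear operator $\cC$ by
\begin{equation}\label{eq:weak}
 \sum_k\varphi_k\,\cC_k(v,w)=\frac12\sum_{k,\ell}a_{k,\ell}v_kw_\ell(\varphi_{k+\ell}-\varphi_k-\varphi_\ell),
\end{equation}
so that \eqref{eq:smol} reads $\ddt c=\cC(c,c)+s-rc$. Note that $a_{k,\ell}\le4(k/\ell)^b$ for $\ell\le k$.

Let $\mom_\mu^N=\sum_{k\le N}k^\mu c_k$ and take $\varphi_k=k^\mu\mathbf 1_{\{k\le N\}}$ with $\mu\ge1$. The bracket in \eqref{eq:weak} is non-positive if $k+\ell>N$. For $\ell\le k$ we have $a_{k,\ell}[(k+\ell)^\mu-k^\mu-\ell^\mu]\le C_\mu k^\mu\ell$, with $C_1=0$. Therefore
\begin{equation}\label{eq:moment}
 \ddt\mom_\mu^N\le C_\mu\mom_1^N\mom_\mu^N+\|s\|_\mu-R\,\mom_{\mu+\nu}^N .
\end{equation}
This only requires that $0\le c\in\ell^1_1$ satisfies \eqref{eq:smol} componentwise.

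\begin{lemma}\label{lem:moments}
For every solution and every $\mu\ge1$, the quantity $\sup_{t\ge0}\|c(t)\|_\mu$ is bounded in terms of $\|c^{\rm in}\|_\mu$. Moreover, there are constants $M_\mu,m>0$ independent of $c$, and a time $T_c>0$ depending only on $\|c^{\rm in}\|_1$, such that
\[
 \|c(t)\|_\mu\le M_\mu\quad\text{and}\quad\|c(t)\|_0\ge m\qquad\text{for all }t\ge T_c,\ \mu\ge1.
\]
\end{lemma}

\begin{proof}
For $\mu=1$, \eqref{eq:moment} gives $\|c(t)\|_1\le\ee^{-Rt}\|c^{\rm in}\|_1+\|s\|_1/R$. Choose $T_c\ge1$ such that this is at most $2\|s\|_1/R$ for $t\ge T_c-1$.

Let $\mu>1$ and $\theta=\nu/(\mu-1)$. On a time interval where $\|c\|_1\le A$, H\"older's inequality gives $\mom^N_{\mu+\nu}\ge A^{-\theta}(\mom_\mu^N)^{1+\theta}$. Hence $y=\mom^N_\mu$ satisfies $y'\le C-y^{1+\theta}/C$, with $C$ independent of $N$. So $y$ never exceeds the larger of its initial value and a constant, and after one unit of time it is bounded independently of its initial value. This proves the upper bounds.

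For the lower bound, pick $j$ with $s_j>0$ and integrate $\ddt c_j\ge s_j-(4j\|c\|_1+r_j)c_j$ over $[t-1,t]$.
\end{proof}

For $w\ge0$ put $\cL_wu=2\cC(w,u)-ru$. The linearisation at an equilibrium $Q$ is $\cL_Q$, and the difference $u=c-d$ of two solutions satisfies
\begin{equation}\label{eq:diff}
 \ddt u=\cL_{(c+d)/2}\,u .
\end{equation}
Take $\varphi_k=k^\mu\sgn u_k$ in \eqref{eq:weak}. Since $a_{k,\ell}[(k+\ell)^\mu-k^\mu+\ell^\mu]\le C'_\mu k^\mu\ell^{\mu+1}$, we obtain
\begin{equation}\label{eq:l1}
 \sum_kk^\mu\sgn(u_k)(\cL_wu)_k\le C'_\mu\|w\|_{\mu+1}\|u\|_\mu-R\|u\|_{\mu+\nu}\qquad\text{for }u,w\in\ell^1_{\mu+1},\ \mu\ge1.
\end{equation}

\section{A functional inequality}\label{sec:ineq}

In this section $b\in[\frac13,\frac12]$. We put
\[
 \rho=b/\nu\in[\tfrac12,1],\qquad\lambda=b\rho\le\tfrac12,\qquad h_x(p)=1-\ee^{-px},\qquad h=h_1,
\]
and note that $1/\nu=1+\rho$. For functions on $(0,\infty)$ let
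\[
 \langle f,g\rangle=\int_0^\infty\bigl(f'g'+\lambda p^{-2}fg\bigr)p^{-b}\dd p,\qquad\|f\|_*^2=\int_0^\infty hf^2p^{-2-b}\dd p .
\]
Given real numbers $u_x$, indexed by finitely many sizes $x>0$, we set
\[
 B_\alpha=B_\alpha[u]=\sum_xx^\alpha u_xh_x .
\]
Thus $E(u)=\langle B_0,B_0\rangle$. The first inequality below accounts for sedimentation, and the second one for collisions with clusters of size one.

\begin{proposition}\label{prop:key}
For every such $u$ we have
\begin{align}
 \langle B_0,B_\nu\rangle&\ge0,\label{eq:key1}\\
 \bigl\langle B_0,\,h\,(B_b+2B_0+B_{-b})\bigr\rangle&\ge\tfrac1{40}\|B_0\|_*^2.\label{eq:key2}
\end{align}
\end{proposition}

\subsection{Expansion of the fractional integral}

Let $(F,B)=(B_\alpha,B_{\alpha+b})$ for some $\alpha$. Then $F'$ is a fractional integral of $B'$, namely
\begin{equation}\label{eq:frac}
 \Gamma(b)F'(p)=\int_p^\infty(q-p)^{-\nu}B'(q)\dd q,\qquad\Gamma(b)F(p)=\frac1b\int_0^\infty\bigl[q^b-(q-p)_+^b\bigr]B'(q)\dd q .
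\end{equation}
We expand this integral into solutions of first order equations. Write $(1-w)^{-\nu}=\sum_{n\ge0}\gamma_nw^n$, so that $\gamma_0=1$ and $0<\gamma_n\le\nu$ for $n\ge1$. With $\nu_n=n+\nu$ define
\begin{gather*}
 Y_n(p)=\int_p^\infty(p/q)^{\nu_n}B'(q)\dd q,\qquad Z(p)=\int_0^p(q/p)^bB'(q)\dd q,\\
 X_n=B+Y_n,\qquad V=B-Z,\qquad U=Y_0+Z=X_0-V .
\end{gather*}
In this section a dot denotes $p\frac{\mathrm d}{\mathrm dp}$, we write $\mathrm d\tau=\mathrm dp/p$, and integrals without limits are over $(0,\infty)$. Differentiation gives
\begin{equation}\label{eq:ode}
\begin{gathered}
 \dot B=\nu_nY_n-\dot Y_n=bZ+\dot Z,\qquad\dot X_n=\nu_nY_n,\qquad\dot V=bZ,\\
 Y_0=bU+\dot U,\qquad Z=\nu U-\dot U .
\end{gathered}
\end{equation}
All these functions are $O(p^\nu)$ as $p\to0$, and $Z=O(p^{-b})$ as $p\to\infty$. Moreover $\sum_n\gamma_n|Y_n|\le Cp^\nu\ee^{-px_0}$, where $x_0$ is the smallest size occurring in $u$. These bounds justify the integrations by parts and the termwise integrations below.

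\begin{lemma}\label{lem:rep}
Let
\[
 f_n=\gamma_n\Bigl(1-\frac{\lambda}{(n+1)(n-b)}\Bigr),\qquad f_*=\frac{\rho}{1+b},
\]
so that $f_0=1/\nu$ and $\gamma_n/2\le f_n\le\gamma_n$ for $n\ge1$. For $g$ in the linear span of the functions $h_x$ we have
\begin{equation}\label{eq:rep1}
 \Gamma(b)\langle F,g\rangle=\int\Bigl(\sum_{n\ge0}f_nY_n+f_*Z\Bigr)g'\dd\tau .
\end{equation}
Furthermore,
\begin{gather}
 \Gamma(b)p^\nu F'=\sum_{n\ge0}\gamma_nY_n,\qquad\Gamma(b)p^{-b}F=\sum_{n\ge0}\frac{\gamma_n}{n+1}Y_n+\frac Zb,\label{eq:rep2}\\
 X_n(p)=\nu_n\int_0^1\theta^{\nu_n-1}B(p/\theta)\dd\theta,\qquad p^bU(p)=\frac1{\Gamma(\nu)}\int_0^1\frac{\theta^b}{(1-\theta)^b}F(p/\theta)\dd\theta.\label{eq:rep3}
\end{gather}
\end{lemma}

\begin{proof}
Say that $\int k(p/q)B'(q)\dd q$ has the kernel $k(w)$. The kernels of $Y_n$ and $Z$ are $w^{\nu_n}\mathbf 1_{\{w<1\}}$ and $w^{-b}\mathbf 1_{\{w>1\}}$. Let $H(p)=p\int_p^\infty t^{-2-b}F(t)\dd t$. By \eqref{eq:frac}, the kernels of $\Gamma(b)p^\nu F'$, $\Gamma(b)p^{-b}F$ and $\Gamma(b)H$ are
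\[
 \frac{w^\nu}{(1-w)^\nu}\mathbf 1_{\{w<1\}},\qquad\frac{1-(1-w)_+^b}{b\,w^b},\qquad\frac{1-(1-w)_+^{1+b}}{b(1+b)\,w^b}.
\]
For $w<1$ they equal
\[
 \sum_{n\ge0}\gamma_nw^{\nu_n},\qquad\sum_{n\ge0}\frac{\gamma_nw^{\nu_n}}{n+1},\qquad-\sum_{n\ge0}\frac{\gamma_nw^{\nu_n}}{(n+1)(n-b)} .
\]
This gives \eqref{eq:rep2}. It also gives \eqref{eq:rep1}, because an integration by parts shows $\langle F,g\rangle=\int(p^\nu F'+\lambda H)g'\dd\tau$.

The formula for $X_n$ follows by integrating by parts in $Y_n$. The kernel of $U$ is $w^{-b}\min\{w,1\}$, so the last formula follows from \eqref{eq:frac} and the Beta integral
\[
 \frac1b\int_0^1(1-\theta)^{-b}\bigl[\theta^b-(\theta-w)_+^b\bigr]\dd\theta=\Gamma(b)\Gamma(\nu)\min\{w,1\}.\qedhere
\]
\end{proof}

\subsection{The sedimentation term}

\begin{proof}[Proof of \eqref{eq:key1}]
Take $(F,B)=(B_\nu,B_1)$ and $g=B_0$. With $\beta=B(\infty)$ we have
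\[
 g'=\beta-B=(\beta-X_n)+Y_n=(\beta-V)-Z .
\]
Both $X_n$ and $V$ run from $0$ to $\beta$. Hence \eqref{eq:ode} yields
\[
 \int Y_ng'\dd\tau=\frac{\beta^2}{2\nu_n}+\int Y_n^2\dd\tau,\qquad\int Zg'\dd\tau=\frac{\beta^2}{2b}-\int Z^2\dd\tau .
\]
Using \eqref{eq:rep1} and $\int U\dot U\dd\tau=0$, we find
\[
 \Gamma(b)\langle B_\nu,B_0\rangle\ge\int(f_0Y_0^2-f_*Z^2)\dd\tau=\int\bigl[(f_0-f_*)\dot U^2+(f_0b^2-f_*\nu^2)U^2\bigr]\dd\tau .
\]
Both coefficients are non-negative, because $f_*/f_0=b/(1+b)$ and $b(1+b)-\nu^2=3b-1\ge0$.
\end{proof}

\subsection{The coagulation term}

We first write $\langle F,hB\rangle$ and $\langle B,hF\rangle$ as combinations of squares. Let $\eta=h/p$ and $\zeta=\eta-\ee^{-p}$. Then
\begin{equation}\label{eq:zeta}
 \dot\eta=-\zeta,\qquad\zeta\ge\ee^{-p}\bigl(\tfrac12p+\tfrac16p^2\bigr).
\end{equation}
For $\omega=\eta$ and for $\omega=\ee^{-p}$, the relations \eqref{eq:ode} and an integration by parts give
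\begin{equation}\label{eq:ibp}
\begin{aligned}
 \int\omega\dot BY_n\dd\tau&=\int\bigl(\nu_n\omega+\tfrac12\dot\omega\bigr)Y_n^2\dd\tau,&\int\omega BY_n\dd\tau&=-\int\Bigl(\omega Y_n^2+\frac{\dot\omega X_n^2}{2\nu_n}\Bigr)\dd\tau,\\
 \int\omega\dot BZ\dd\tau&=\int\bigl(b\omega-\tfrac12\dot\omega\bigr)Z^2\dd\tau,&\int\omega BZ\dd\tau&=\int\Bigl(\omega Z^2-\frac{\dot\omega V^2}{2b}\Bigr)\dd\tau .
\end{aligned}
\end{equation}
Since $h_xh_y=h_x+h_y-h_{x+y}$, we may take $g=hB$ in \eqref{eq:rep1}. Here $g'=\eta\dot B+\ee^{-p}B$, and therefore
\begin{equation}\label{eq:plus}
\begin{aligned}
 \Gamma(b)\langle F,hB\rangle={}&\sum_{n\ge0}f_n\int\Bigl[\bigl((\nu_n-1)\ee^{-p}+(\nu_n-\tfrac12)\zeta\bigr)Y_n^2+\frac{p\ee^{-p}}{2\nu_n}X_n^2\Bigr]\dd\tau\\
 &+f_*\int\Bigl[\bigl((1+b)\ee^{-p}+(b+\tfrac12)\zeta\bigr)Z^2+\frac{p\ee^{-p}}{2b}V^2\Bigr]\dd\tau .
\end{aligned}
\end{equation}
Because $\nu\ge\frac12$, that is $D\ge2$, the only negative contribution is $-\rho\,\ee^{-p}Y_0^2$.

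Next, we have
\[
 \langle B,hF\rangle-\langle F,hB\rangle=\int\ee^{-p}\bigl(\dot B\,p^{-b}F-B\,p^\nu F'\bigr)\dd\tau .
\]
We evaluate this by \eqref{eq:rep2} and \eqref{eq:ibp} and add \eqref{eq:plus}. The terms containing $Z^2$ and $V^2$ are non-negative. Dropping them, we obtain
\begin{equation}\label{eq:minus}
 \Gamma(b)\langle B,hF\rangle\ge\sum_{n\ge0}\int\Bigl[A_nY_n^2+\frac{f_n-\gamma_n}{2\nu_n}\,p\ee^{-p}X_n^2\Bigr]\dd\tau,
\end{equation}
where
\[
 A_n=f_n\bigl((\nu_n-1)\ee^{-p}+(\nu_n-\tfrac12)\zeta\bigr)+\gamma_n\Bigl(1+\frac{\nu_n-p/2}{n+1}\Bigr)\ee^{-p}.
\]

The negative terms will be estimated by $\|B_0\|_*^2$. For this we use
\begin{equation}\label{eq:weights}
 \int\ee^{-p}f^2\dd p\le\tfrac65\|f\|_*^2,\qquad\int\ee^{-p}f^2\dd p\le\tfrac58\|p^bf\|_*^2,\qquad\|f(\cdot/\theta)\|_*\le\theta^{-\frac{1+b}2}\|f\|_*
\end{equation}
for $0<\theta\le1$. The last bound holds because $h$ is increasing. For the first two, $h\ge p\ee^{-p/2}$ implies $\ee^{-p}\le(2\sigma/\ee)^\sigma p^{-1-\sigma}h$ for $\sigma>0$. We take $\sigma=1+b$ and $\sigma=\nu$. The factor $(2\sigma/\ee)^\sigma$ increases for $\sigma\ge\frac12$. It is below $\frac65$ at $\sigma=\frac32$ and below $\frac58$ at $\sigma=\frac23$.

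\begin{lemma}\label{lem:three}
We have
\begin{align}
 2\Gamma(b)\langle B_0,hB_0\rangle&\ge\tfrac74\bigl(\rho+\tfrac12\bigr)\|B_0\|_*^2,\label{eq:t0}\\
 \Gamma(b)\langle B_0,hB_b\rangle&\ge-\tfrac38(3\rho-1)\|B_0\|_*^2,\label{eq:t1}\\
 \Gamma(b)\langle B_0,hB_{-b}\rangle&\ge-\tfrac65\bigl(2\rho-\tfrac12\bigr)\|B_0\|_*^2.\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
We use the values $\min_{(0,\infty)}\Gamma>0.885$ and $\Gamma(\frac23)<1.36$.

\emph{Proof of \eqref{eq:t0}.} Integration by parts gives $\int p^{-b}\ee^{-p}B_0B_0'\dd p\ge\frac b2\int p^{-1-b}\ee^{-p}B_0^2\dd p$, and also
\[
 0\le\int p^{-b}h\Bigl(B_0'-\frac{bB_0}{2p}\Bigr)^2\dd p=\int\Bigl(p^{-b}h(B_0')^2+\frac b2p^{-1-b}\ee^{-p}B_0^2\Bigr)\dd p-\Bigl(\frac b2+\frac{b^2}4\Bigr)\|B_0\|_*^2 .
\]
Hence $\langle B_0,hB_0\rangle\ge(\lambda+\frac b2)\|B_0\|_*^2=b(\rho+\frac12)\|B_0\|_*^2$. It remains to note that $b\Gamma(b)=\Gamma(1+b)\ge\frac78$.

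\emph{Proof of \eqref{eq:t1}.} Use \eqref{eq:plus} with $(F,B)=(B_0,B_b)$. We drop the terms with $n\ge1$ and those containing $\zeta$. Since $f_0b=f_*(1+b)=\rho$, this leaves
\[
 \Gamma(b)\langle B_0,hB_b\rangle\ge\rho\int\ee^{-p}(Z^2-Y_0^2)\dd\tau+\frac{1+\rho}2\int p\ee^{-p}\Bigl(\frac{X_0^2}\nu+\frac{V^2}{1+b}\Bigr)\dd\tau .
\]
By \eqref{eq:ode} we have $Z^2-Y_0^2=(\nu-b)U^2-2U\dot U$, so the first integral is at least $-\int\ee^{-p}U^2\dd p$. As $\nu+(1+b)=2$, the last bracket is at least $\frac12(X_0-V)^2=\frac12U^2$. Thus
\[
 \Gamma(b)\langle B_0,hB_b\rangle\ge-\frac{3\rho-1}4\int\ee^{-p}U^2\dd p .
\]
By \eqref{eq:rep3}, \eqref{eq:weights} and Minkowski's inequality,
\[
 \int\ee^{-p}U^2\dd p\le\frac58\biggl(\frac{\Gamma(\frac{1+b}2)}{\Gamma(\frac{3-b}2)}\biggr)^2\|B_0\|_*^2\le\frac58\Bigl(\frac{1.36}{0.885}\Bigr)^2\|B_0\|_*^2\le\frac32\|B_0\|_*^2 .
\]

\emph{Proof of \eqref{eq:t2}.} Use \eqref{eq:minus} with $(F,B)=(B_{-b},B_0)$. Let first $n\ge1$. By \eqref{eq:zeta} we have $f_n(\nu_n-\frac12)\zeta\ge\frac14\gamma_np\ee^{-p}$, so $A_n\ge0$. From \eqref{eq:rep3} and \eqref{eq:weights} we get
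\[
 \|X_n\|_*\le\frac{\nu_n}{\nu_n-(1+b)/2}\|B_0\|_*\le2\|B_0\|_* .
\]
Since $\lambda\gamma_n\le b^2\le\frac14$,
\[
 \sum_{n\ge1}\frac{\gamma_n-f_n}{2\nu_n}=\sum_{n\ge1}\frac{\lambda\gamma_n}{2(n+1)(n-b)(n+\nu)}\le\frac1{16}\sum_{n\ge1}\frac1{n^2-1/4}=\frac18 .
\]
Hence the terms with $n\ge1$ contribute at least $-\frac65\cdot\frac12\|B_0\|_*^2$.

For $n=0$ put $\eps=(1-\rho)/2\in[0,\frac14]$. Then $A_0=(\nu+2\eps-\frac p2)\ee^{-p}+\eps\zeta$ and $\nu\ge2\eps$. By \eqref{eq:zeta},
\[
 \ee^pA_0\ge\eps\bigl(4+\tfrac12p+\tfrac16p^2\bigr)-\tfrac12p\ge2\eps p-\tfrac12p=-\tfrac12(2\rho-1)p .
\]
Moreover $(f_0-\gamma_0)/(2\nu)=\frac12\rho(1+\rho)\ge2\rho-1\ge0$, and
\[
 X_0^2-\tfrac12Y_0^2=\tfrac12(X_0+B_0)^2-B_0^2\ge-B_0^2 .
\]
So the term with $n=0$ is at least $-(2\rho-1)\int\ee^{-p}B_0^2\dd p\ge-\frac65(2\rho-1)\|B_0\|_*^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key2}]
The three constants in Lemma~\ref{lem:three} add up to $(74-71\rho)/40\ge3/40$, and $\Gamma(b)\le1/b\le3$.
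\end{proof}

\section{Uniqueness of the equilibrium and convergence to it}\label{sec:conv}

Throughout this section the assumptions of Theorem~\ref{thm:stable} are in force. The scalar product of Section~\ref{sec:ineq} satisfies
\begin{equation}\label{eq:scale}
 \langle f(y\,\cdot),g(y\,\cdot)\rangle=y^{1+b}\langle f,g\rangle\qquad\text{for }y>0 .
\end{equation}
In the associated Hilbert norm, $h_k$ therefore has size at most $Ck$ and $h_kh_\ell$ has size at most $C(k+\ell)$. In particular
\begin{equation}\label{eq:Ebound}
 0\le E(u)\le C\|u\|_1^2 .
\end{equation}
The same bounds allow us to pass from finitely supported sequences to sequences with finite moments of all orders.

\begin{proposition}\label{prop:contraction}
Any two solutions $c$ and $d$ satisfy, for $t>0$,
\[
 \ddt E(c-d)\le-\frac1{40}\int_0^\infty B_0[c+d]\,\bigl(B_0[c-d]\bigr)^2\,p^{-2-b}\dd p .
\]
\end{proposition}

\begin{proof}
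Let $u=c-d$. Testing \eqref{eq:diff} with $\varphi_k=h_k(p)$ and using $h_{k+\ell}-h_k-h_\ell=-h_kh_\ell$, we find
\[
 \ddt E(u)=-\sum_\ell(c_\ell+d_\ell)\bigl\langle B_0,\,h_\ell\,(\ell^{-b}B_b+2B_0+\ell^bB_{-b})\bigr\rangle-\sum_{k,\ell}(r_k+r_\ell)\langle h_k,h_\ell\rangle u_ku_\ell ,
\]
where $B_\alpha=B_\alpha[u]$. Fix $\ell$ and apply \eqref{eq:key2} to the numbers $u_k$ placed at the sizes $k/\ell$. By \eqref{eq:scale} with $y=\ell$, the scalar product in the first sum is at least $\frac1{40}\int h_\ell B_0^2p^{-2-b}\dd p$.

By \eqref{eq:key1}, the matrix $(k^\nu+\ell^\nu)\langle h_k,h_\ell\rangle$ is positive semidefinite. So is the matrix
\[
 \frac{r_k+r_\ell}{k^\nu+\ell^\nu}=R+\frac{\chi(k^\nu)+\chi(\ell^\nu)}{k^\nu+\ell^\nu},
\]
by Pick's theorem for holomorphic functions with non-negative real part on the half-plane. By Schur's theorem their entrywise product is positive semidefinite. Hence the second sum is non-negative.
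\end{proof}

This dissipation controls only a very weak norm. The gain of moments in \eqref{eq:l1} turns it into exponential decay.

\begin{lemma}\label{lem:decay}
Given $\mu\ge1$ and $M,m>0$, there are $K,\kappa>0$ with the following property. If two solutions satisfy $\|c+d\|_{\mu+1}\le M$ and $\|c+d\|_0\ge m$ on $[t_0,\infty)$, then
\[
 \|c(t)-d(t)\|_\mu\le K\ee^{-\kappa(t-t_0)}\|c(t_0)-d(t_0)\|_\mu\qquad\text{for }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Put $|u|_\circ=\|B_0[u]\|_{L^2(1,2)}$. This is a continuous norm on $\ell^1_\mu$, since $B_0[u]$ is a power series in $\ee^{-p}$ whose coefficients determine $u$. The embedding $\ell^1_{\mu+\nu}\subset\ell^1_\mu$ is compact. By Ehrling's lemma, for every $\eps>0$ there is $C_\eps$ such that
\[
 \|u\|_\mu\le\eps\|u\|_{\mu+\nu}+C_\eps|u|_\circ .
\]
Now let $u=c-d$. The moment bound makes $u$ continuous in $\ell^1_\mu$ on $[t_0,\infty)$, even if $t_0=0$. Taking $\eps$ small, we obtain from \eqref{eq:diff} and \eqref{eq:l1} that $\ddt\|u\|_\mu\le-\|u\|_\mu+A|u|_\circ$ almost everywhere, with $A=A(\mu,M)$. Hence
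\[
 \ddt\|u\|_\mu^2\le-\|u\|_\mu^2+A^2|u|_\circ^2 .
\]
On $(1,2)$ we have $B_0[c+d]\ge m/2$. So Proposition~\ref{prop:contraction} gives $\ddt E(u)\le-\vartheta|u|_\circ^2$ with $\vartheta=\vartheta(m)>0$.

The functional $\mathcal H=\|u\|_\mu^2+A^2\vartheta^{-1}E(u)$ thus satisfies $\ddt\mathcal H\le-\|u\|_\mu^2$. By \eqref{eq:Ebound} it is comparable to $\|u\|_\mu^2$, and Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $c$ be a solution and $\sigma\ge0$. By Lemma~\ref{lem:moments}, we may apply Lemma~\ref{lem:decay} to $c$ and $c(\cdot+\sigma)$ with $t_0=T_c$. This gives
\[
 \|c(t+\sigma)-c(t)\|_\mu\le2M_\mu K\ee^{-\kappa(t-T_c)}\qquad\text{for }t\ge T_c,
\]
with constants independent of $c$ and $\sigma$. So $c(t)$ converges in every $\ell^1_\mu$ to some $Q\ge0$ with $\|Q\|_0\ge m$, at the rate claimed in (ii).

The right-hand side of \eqref{eq:smol} converges as well. Its limit is zero because $c_k$ is bounded, so $Q$ is an equilibrium. Lemma~\ref{lem:decay} shows that any two equilibria coincide. This proves (i) and (ii).

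For (iii), apply Lemma~\ref{lem:decay} with $\mu=1$, $d=Q$ and $t_0=0$. The upper bound required there is given by Lemma~\ref{lem:moments}, and the lower bound by $\|Q\|_0\ge m$.
\end{proof}

\section{Instability below dimension two}\label{sec:unstable}

From now on $b\in(\frac12,1)$, $r_k=Rk^\nu$ and $\delta=b-\nu\in(0,1)$. If $c$ is a solution for the data $(s,R)$, then $\theta c(\theta t)$ is a solution for $(\theta^2s,\theta R)$. It therefore suffices to prove Theorem~\ref{thm:unstable} for one value of $R$.

We inject monomers and a few seeds of a large size $n$. A seed grows by collecting monomers until it settles at a size of order $n^2$, unless a larger cluster captures it first. Large clusters thus suppress their own successors, with a delay. The leading order terms, growth and capture, are those of the formal nonlocal approximation in \cite{BC}, and the delayed feedback resembles that in \cite{MS,NPSV}.

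Fix $g>0$, to be chosen later, and put
\[
 L=n^2,\qquad R=L^{-2\nu},\qquad\Lambda=gn^\delta,\qquad\alpha_k=a_{k,1}\in[k^b,k^b+3].
\]
The spectral parameter $z$ ranges over a fixed compact subset of $\{\re z\ge0\}$. Constants may depend on this set and on $b$ and $g$, but not on $n$. The symbol $o(1)$ refers to $n\to\infty$.

\subsection{Separating the monomers}

For sequences $v=(v_k)_{k\ge2}$, with the convention $v_1=0$, define
\begin{gather*}
 (\cT v)_k=\alpha_{k-1}v_{k-1}-\alpha_kv_k,\qquad(\cS v)_k=\Lambda k^{-b}v_k,\qquad\sM(v)=\Lambda^{-1}\sum_{k\ge2}k^bv_k,\\
 \cN(v,w)=\cC(v,w)+\tfrac12\bigl(\sM(v)\cS w+\sM(w)\cS v\bigr).
\end{gather*}
Let $e_k$ be the unit sequences and write $c=(c_1,\hat c)$. For $s=s_1e_1+s_ne_n$, equation \eqref{eq:smol} reads
\begin{equation}\label{eq:split}
\begin{aligned}
 \ddt c_1&=s_1-c_1\Bigl(4c_1+R+\sum_{k\ge2}\alpha_kc_k\Bigr),\\
 \ddt\hat c&=c_1\cT\hat c-\sM(\hat c)\cS\hat c-r\hat c+s_ne_n+2c_1^2e_2+\cN(\hat c,\hat c).
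\end{aligned}
\end{equation}
We work in the space $\cX\subset\ell^1_3$ with the norm
\[
 \|v\|=\sup_{k\ge2}\frac{k^b|v_k|}{W_k},\qquad W_k=\frac\Lambda L\Bigl(1+\frac nk\Bigr)^{q}\Bigl(1+\frac kL\Bigr)^{-4},\qquad q=2-\frac{3\delta}2 .
\]
The weight is decreasing, and $W_i\le CW_j$ for $i\ge j/2$. It is comparable to $n^{-\delta/2}k^{-q}$ for $k\le n$, and to $(\Lambda/L)(1+k/L)^{-4}$ for $k\ge n$. Since $q<2$ and $q+\delta>1$, it follows that
\begin{equation}\label{eq:W}
 \sum_kW_k\le C\Lambda,\qquad\sum_kk^{-\delta}W_k\le Cn^{-\delta/2}.
\end{equation}
In particular $|\sM(v)|\le C\|v\|$ and $\sum_k|v_k|\le Cn^{-\delta/2}\|v\|$.

The triangular operator $zL^{-\nu}+\cS+r-\cT$ has the inverse $\cG_z$ given by
\begin{equation}\label{eq:green}
 \alpha_k(\cG_zf)_k=\sum_{j=2}^k\Pi_{j,k}(z)f_j,\qquad\Pi_{j,k}(z)=\prod_{i=j}^k\frac1{1+\sigma_i+z\tau_i},
\end{equation}
where $\sigma_i=(\Lambda i^{-b}+Ri^\nu)/\alpha_i$ and $\tau_i=L^{-\nu}/\alpha_i$. Note that $i\sigma_i$ is comparable to $(n/i)^\delta+(i/L)^{2\nu}$, and that $i\tau_i\le(i/L)^\nu$. We abbreviate $\Pi_{j,k}=\Pi_{j,k}(0)$ and set $\Pi_{k+1,k}=1$.

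\begin{lemma}\label{lem:green}
The operators $\cG_z\cS$ and $\cG_z\cT$ are bounded on $\cX$, uniformly in $n$ and $z$. Moreover,
\[
 \|\cG_ze_2\|\le Cn^{-\delta/2},\qquad\|\cG_z\cN(v,w)\|\le Cn^{-\delta/2}\log n\,\|v\|\,\|w\| .
\]
\end{lemma}

\begin{proof}
We have $W_i/W_{i+1}\le1+C/i$. If $A$ is a sufficiently large constant, this is at most $(1+\sigma_i)^{1/2}$ for $A\le i\le n/A$ and for $i\ge AL$. On each of the two remaining ranges of $i$, the weight varies by a bounded factor. Hence
\begin{equation}\label{eq:super}
 \Pi_{j+1,k}^{1/2}W_j\le CW_k\qquad\text{for }2\le j\le k .
\end{equation}
Now
\[
 \sigma_j\Pi_{j,k}=\Pi_{j+1,k}-\Pi_{j,k}\le2\Pi_{j+1,k}^{1/2}\bigl(\Pi_{j+1,k}^{1/2}-\Pi_{j,k}^{1/2}\bigr),
\]
so $\sum_{j\le k}\sigma_j\Pi_{j,k}W_j\le CW_k$ by telescoping. For $j\ge L$ we have $\tau_j+1/j\le C\sigma_j$. For $j<L$ we use \eqref{eq:super} together with $\sum_{j<L}\tau_j\le C$ and $\sum_{j<L}1/j\le C\log n$. Thus the same bound holds with $\tau_j$ in place of $\sigma_j$, and with $1/j$ at the cost of a factor $\log n$.

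Fix $k$. Let $\varphi_j=\Pi_{j,k}(z)$ for $j\le k$ and $\varphi_j=0$ for $j>k$. Then $|\varphi_j|\le\Pi_{j,k}\le1$ for $j\le k$, and $\varphi_{j+1}-\varphi_j=(\sigma_j+z\tau_j)\varphi_j$ for $j<k$. Therefore
\begin{equation}\label{eq:phi}
 \sum_j\bigl(|\varphi_{j+1}-\varphi_j|+\sigma_j|\varphi_j|\bigr)W_j\le CW_k,\qquad\sum_j\frac{|\varphi_j|}jW_j\le CW_k\log n .
\end{equation}
By \eqref{eq:green} we have to estimate $\sum_j\varphi_jf_j$ in terms of $W_k$. The bounds for $\cG_z\cS$ and $\cG_z\cT$ follow from \eqref{eq:phi}, because
\[
 |(\cS v)_j|\le\sigma_j\alpha_j|v_j|,\qquad\sum_j\varphi_j(\cT v)_j=\sum_j(\varphi_{j+1}-\varphi_j)\alpha_jv_j .
\]
The bound for $\cG_ze_2$ follows from $e_2=2^b\Lambda^{-1}\cS e_2$ and $\|e_2\|\le Cn^{\delta/2}$.

Finally, $\sum_j\varphi_j\cN_j(v,w)=\frac12\sum_{i,\ell\ge2}v_iw_\ell\Phi_{i,\ell}$ with the symmetric expression
\[
 \Phi_{i,\ell}=a_{i,\ell}(\varphi_{i+\ell}-\varphi_i)-\bigl(2+(\ell/i)^b\bigr)\varphi_\ell+(\ell/i)^b\varphi_i .
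\]
For $\ell\le i$ we use $b>\nu$ to get
\[
 (i\ell)^{-b}|\Phi_{i,\ell}|\le4\ell^{-2b}\sum_{j=i}^{i+\ell-1}|\varphi_{j+1}-\varphi_j|+3i^{-\delta}\frac{|\varphi_\ell|}\ell+\ell^{-\delta}\frac{|\varphi_i|}i .
\]
Multiply by $W_iW_\ell$ and sum over $\ell\le i$. In the first term, for fixed $j$ and $\ell$, at most $\ell$ values of $i$ occur and all of them satisfy $i\ge j/2$. As $\ell^{1-2b}=\ell^{-\delta}$, the estimates \eqref{eq:W} and \eqref{eq:phi} bound the total by $Cn^{-\delta/2}W_k\log n$.
\end{proof}

\subsection{Construction of the equilibrium}

Let $n\to\infty$ and $k/L\to x>0$, and put $y=x^\nu/\nu$. Then $\max_{n\le i\le k}(\sigma_i+\tau_i)\to0$, and
\begin{equation}\label{eq:riemann}
 \sum_{i=n}^k\frac{\Lambda i^{-b}}{\alpha_i}\to\frac g\delta,\qquad\sum_{i=n}^k\tau_i\to y,\qquad\sum_{i=n}^k\frac{Ri^\nu}{\alpha_i}\to\frac{\nu y^2}2 .
\end{equation}
The indices $i\le n^{3/2}$ account for all of the first limit and for nothing of the other two. Thus $\Pi_{n,k}\to\exp(-g/\delta-\nu y^2/2)$. Moreover $\Pi_{n,k}\le C(1+k/L)^{-4}$ by \eqref{eq:super}. By dominated convergence, $(\Lambda/L)\,\sM(\cG_0e_n)$ has a positive limit. Consequently
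\[
 P=\frac{\cG_0e_n}{\sM(\cG_0e_n)}
\]
is bounded in $\cX$, and $(L/\Lambda)k^bP_k$ converges to the probability density in $x$ which is proportional to $\ee^{-\nu y^2/2}$. In the variable $y$ this is the probability measure
\[
 \varpi(\mathrm dy)=C_\nu\,y^{1/\nu-1}\ee^{-\nu y^2/2}\dd y\qquad\text{on }(0,\infty).
\]

\begin{lemma}\label{lem:equilibrium}
For large $n$ there are $s_1,s_n>0$ and a strictly positive equilibrium $Q=(1,\hat Q)$ with $\sM(\hat Q)=1$ and $\|\hat Q-P\|=o(1)$.
\end{lemma}

\begin{proof}
Let $\Xi(v)=\cG_0(2e_2+\cN(v,v))$. By Lemma~\ref{lem:green}, the map $v\mapsto P+\Xi(v)-\sM(\Xi(v))P$ is a contraction of the real unit ball about $P$ for large $n$. Its fixed point satisfies $\|\hat Q-P\|=o(1)$ and $\sM(\hat Q)=1$. So $(1,\hat Q)$ is a stationary point of \eqref{eq:split} for
\[
 s_n=\frac{1-\sM(\Xi(\hat Q))}{\sM(\cG_0e_n)}>0,\qquad s_1=4+R+\sum_{k\ge2}\alpha_kQ_k .
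\]
Since $\sM(\hat Q)>0$, we have $\sum_\ell a_{k,\ell}Q_\ell\ge k^b(1-3\sum_{\ell\ge2}|Q_\ell|)>0$. The stationary form of \eqref{eq:smol} now gives $Q_k>0$ by induction on $k$, and hence $s_1>0$. Finally, \eqref{eq:moment} shows that $Q\in\ell^1_\mu$ implies $Q\in\ell^1_{\mu+\nu}$, so all moments are finite.
\end{proof}

\subsection{The unstable eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}(i)]
We look for an eigenvector $(1,v)$ of $\cL_Q$ with $v\in\cX$ and eigenvalue $zL^{-\nu}$. Put
\[
 \beta_z(v)=\Lambda^{-1}\Bigl(zL^{-\nu}+8+R+\sum_{k\ge2}(\alpha_k-k^b)(Q_k+v_k)\Bigr).
\]
This functional is affine in $v$, and $|\beta_z(v)|\le C\Lambda^{-1}(1+\|v\|)$. Linearising \eqref{eq:split} and inserting the first equation into the second, we obtain the equivalent system
\begin{gather}
 1+\sM(v)+\beta_z(v)=0,\label{eq:ev1}\\
 v=\cG_z\bigl[\cT\hat Q+(1+\beta_z(v))\cS\hat Q+4e_2+2\cN(\hat Q,v)\bigr].\label{eq:ev2}
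\end{gather}
By Lemmas~\ref{lem:green} and~\ref{lem:equilibrium}, a Neumann series solves \eqref{eq:ev2} for large $n$. The solution $v(z)$ has holomorphic components and satisfies $v(z)=\cG_z(\cT+\cS)P+o(1)$ in $\cX$.

Let $\Delta_n(z)$ be the left-hand side of \eqref{eq:ev1} at $v(z)$. These functions are holomorphic and uniformly bounded, and each of their zeros gives an eigenvalue. Since $\sM(P)=1$, we have $\Delta_n(z)=\sM(\psi)+o(1)$, where
\[
 \psi=P+\cG_z(\cT+\cS)P=\cG_z(2\cS+r+zL^{-\nu})P .
\]
The sequence $\psi$ is bounded in $\cX$ and vanishes for $k<n$. For $k\ge n$, \eqref{eq:green} gives
\[
 \frac{\psi_k}{P_k}=\sum_{j=n}^k\frac{\Pi_{j,k}(z)}{\Pi_{j+1,k}}\cdot\frac{2\Lambda j^{-b}+Rj^\nu+zL^{-\nu}}{\alpha_j}.
\]
If $k/L\to x$, the first quotient in the sum equals $\exp(-z\sum_{i=j}^k\tau_i)+o(1)$, uniformly in $j$. By \eqref{eq:riemann} and the remark following it,
\[
 \frac{\psi_k}{P_k}\to\frac{2g}\delta\ee^{-zy}+\int_0^y(\nu y'+z)\ee^{-z(y-y')}\dd y' .
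\]
Dominated convergence now shows that $\Delta_n(z)$ tends to
\[
 \Delta(z)=1+\Bigl(\frac{2g}\delta-1\Bigr)\int_0^\infty\ee^{-zy}\,\varpi(\mathrm dy)+\nu\int_0^\infty\!\!\int_0^yy'\ee^{-z(y-y')}\dd y'\,\varpi(\mathrm dy).
\]
By Vitali's theorem the convergence is locally uniform in $\{\re z>0\}$.

It remains to choose $g$. For $t>0$ define $g$ by $(2g/\delta-1)C_\nu\Gamma(1/\nu)=t^{1/\nu}$. The last term of $\Delta$ does not depend on $g$ and is $O(1/\re z)$. Rescaling $y$ by $1/t$ in the second term, we find
\[
 \Delta(t\xi)\to1+\xi^{-1/\nu}\qquad\text{as }t\to\infty,
\]
locally uniformly in $\{\re\xi>0\}$. The limit vanishes at $\xi=\ee^{\mathrm i\pi\nu}$. This point lies in the open first quadrant precisely because $\nu<\frac12$, that is $D<2$.

By Hurwitz's theorem, $\Delta$ has an isolated zero in that quadrant for some large $t$. Fix this $t$, and with it $g$. By Hurwitz's theorem again, $\Delta_n$ has a zero in the same quadrant for all large $n$.
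\end{proof}

\subsection{Nonlinear instability}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}(ii)]
We use the standard invariant cone argument, and begin with the linear flow. Estimate \eqref{eq:l1} also applies to the truncations of $\ddt u=\cL_Qu$ to the sizes $k\le N$. By the Arzel\`a-Ascoli theorem, for data with finite moments of all orders the linear equation has a solution in $C^1([0,\infty),\ell^1_\mu)$ for all $\mu$. It is unique by \eqref{eq:l1}. The same estimate, with $\mu=1+\nu$ and with $\mu=1$, gives
\[
 \|u(1)\|_{1+\nu}\le C\int_0^1\|u(t)\|_{1+\nu}\dd t\le C\|u(0)\|_1 .
\]
So $u(0)\mapsto u(1)$ extends to a compact operator $\mathcal U$ on $\ell^1_1$. By \eqref{eq:l1}, this extension agrees with the exponential solution from part (i). Hence $\mathcal U$ has an eigenvalue of modulus larger than one.

Split $u=u^++u^-$, where $u^+$ is the spectral component belonging to the finitely many eigenvalues outside the closed unit disc. There are $\theta>0$ and an equivalent norm with $|u|=\max\{|u^+|,|u^-|\}$ such that
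\[
 |\mathcal Uu^+|\ge(1+3\theta)|u^+|,\qquad|\mathcal Uu^-|\le(1+\theta)|u^-| .
\]
By density there is a real, finitely supported $w$ with $|w^-|<|w^+|$. As $Q$ is strictly positive, so is $Q+\eps w$ for small $\eps$.

Let $c$ be a solution with this initial condition and let $u=c-Q$. Lemma~\ref{lem:moments} bounds $\|u(t)\|_3$ uniformly in $t$ and $\eps$. We have $\ddt u=\cL_Qu+\cC(u,u)$, and by interpolation
\[
 \|\cC(u,u)\|_1\le8\|u\|_1\|u\|_2\le C\|u\|_1^{3/2}.
\]
Moreover, \eqref{eq:diff} and \eqref{eq:l1} give $\|u(t)\|_1\le C\|u(j)\|_1$ for $t\in[j,j+1]$. Applying \eqref{eq:l1} to the difference between $u$ and the linear solution starting from $u(j)$, we conclude that
\[
 |u(j+1)-\mathcal Uu(j)|\le C_0|u(j)|^{3/2}\qquad\text{for }j=0,1,2,\dots
\]
If $|u^-(j)|\le|u^+(j)|$ and $C_0|u(j)|^{1/2}\le\theta$, it follows that
\[
 |u^+(j+1)|\ge(1+2\theta)|u(j)|\ge|u^-(j+1)| .
\]
Thus $|u(j)|$ grows geometrically until it exceeds $(\theta/C_0)^2$, and this number does not depend on $\eps$.
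\end{proof}

\end{document}
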